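\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\ddbar}{\hat\partial\hat{\bar\partial}}
\newcommand{\HC}{\boldsymbol{\nabla}}
\newcommand{\HW}{\tilde{\boldsymbol{\nabla}}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{Complex Levels and Projective Flatness of the\\
Hitchin and Hitchin-Witten Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Andersen and Gammelgaard that the
  Hitchin and Hitchin-Witten connections of a rigid family of K\"ahler
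  structures are projectively flat in the absence of holomorphic vector
  fields. The proof lets the level be a complex number, which makes sense
  locally. The curvature of the Hitchin connection preserves holomorphic
  sections at every level, and this forces it to be of first order. The
  Hitchin-Witten connection is locally the product of one Hitchin connection
  and the conjugate of another, so it needs no separate calculation. The
  explicit formulas for both curvatures are recovered as well.
\end{abstract}

\section{Introduction}

In Witten's approach to Chern-Simons theory \cite{W1}, the state space of a
surface comes from quantizing a moduli space of flat connections. This
requires a complex structure on the surface. For compact gauge group, Hitchin
\cite{H} and Axelrod, Della Pietra and Witten \cite{ADW} removed the
dependence on that choice by means of a projectively flat connection over
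Teichm\"uller space. For complex gauge group, Witten \cite{W2} found a similar
connection, which acts on all smooth sections of the prequantum line bundle.

Andersen \cite{A1} extended the first connection to rigid families of K\"ahler
structures on a symplectic manifold. Andersen and Gammelgaard \cite{AG} did
the same for the second, and proved that both are projectively flat when there
are no holomorphic vector fields. Their proof computes every symbol of several
commutators of second-order operators, and cancels the higher ones using a
chain of tensor identities derived from rigidity. The purpose of this paper is
to prove their theorem without computing these symbols.

We work in the setting of \cite{AG}. Let $(M,\omega)$ be a symplectic manifold
of dimension $2m$, not necessarily compact, and let $\cL$ be a Hermitian line
bundle with a unitary connection $\nabla$ of curvature $-i\omega$. Let $J$ be
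a smooth family of K\"ahler structures on $(M,\omega)$, parametrized by a
complex manifold $\T$, and write $M_\sigma$ for the K\"ahler manifold at
$\sigma\in\T$. A prime marks type $(1,0)$ and a double prime type $(0,1)$. The
following assumptions are in force throughout.
\begin{enumerate}
\item[(i)] $H^1(M,\R)=0$, and every holomorphic function on each $M_\sigma$ is
  constant.
\item[(ii)] The family is holomorphic and rigid. That is, for each vector
  field $V$ on $\T$ we have $V'[J]=G(V)\cdot\omega$, where $G(V)_\sigma$ is a
  holomorphic section of $S^2(T'M_\sigma)$ and the dot is contraction of
  adjacent indices.
\item[(iii)] There are an integer $\lambda$ and a smooth real function $F$ on
  $\T\times M$ such that the Ricci form of each $M_\sigma$ is
  $\rho=\lambda\omega+2i\p\bar\p F$.
\end{enumerate}
For a symmetric bivector field $B$, let $\Delta_Bs$ be the divergence of
$B\cdot\nabla s$ with respect to $\omega^m$, and put
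\[
  E_B=\Delta_B+2\nabla_{B\cdot dF},\qquad b(V)=E_{G(V)}-2\lambda V'[F].
\]
For real $V$, let $\bar b(V)=E_{\bar G(V)}-2\lambda V''[F]$. We write simply
$V$ for differentiation along $V$ in the trivial bundle
$\T\times C^\infty(M,\cL^k)$. The \emph{Hitchin connection} at a level
$k\in\Z$ with $2k+\lambda\ne0$ is
\begin{equation}\label{eq:H}
  \HC_V=V+\frac{1}{4k+2\lambda}\,b(V)+V'[F],
\end{equation}
acting on holomorphic sections of $\cL^k$. For $t\in\C\setminus\{0\}$ with
$\operatorname{Re}t=k\in\Z$, the \emph{Hitchin-Witten connection} is
\begin{equation}\label{eq:HW}
  \HW_V=V+\frac1{2t}\,b(V)-\frac1{2\bar t}\,\bar b(V)+V[F],
\end{equation}
acting on all smooth sections of $\cL^k$. Either one is \emph{projectively
flat} if its curvature acts as multiplication by a complex-valued two-form
on~$\T$.

\begin{theorem}[{\cite[Theorem 1.1]{AG}}]\label{thm:main}
  If no $M_\sigma$ has a non-zero holomorphic vector field, then the Hitchin
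  connection and the Hitchin-Witten connection are projectively flat.
\end{theorem}

The hypothesis is the one that \cite{AG} calls having a zero-dimensional
symmetry group. Without it, we still obtain the curvature of both connections,
and the necessary and sufficient condition for projective flatness given
in~\cite{AG}.

Our proof uses the fact that $b(V)$ differentiates only in directions of type
$(1,0)$. It therefore commutes with multiplication by antiholomorphic sections
of any power of $\cL$, and locally that power may be complex. We apply this
twice. First, it shows that the commutators $[b(V),b(W)]$ at different levels
are conjugate to each other. The top coefficient of a polynomial in the level
then shows that they have order at most one. Second, it shows that $\HW$ acts
on a product $s_+\bar s_-$, with $s_\pm$ holomorphic of level
$(\pm t-\lambda)/2$, by applying the Hitchin connection to each factor. Such
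products span all jets of sections of $\cL^k$.

Several ingredients come from earlier work. At integer levels, the fact that
\eqref{eq:H} preserves holomorphic sections is Andersen's theorem \cite{A1}.
We reprove it by writing the connection as a holomorphic heat operator, a
viewpoint due to Welters \cite{We}, Hitchin \cite{H} and van Geemen and de
Jong \cite{GJ}. A coordinate calculation of this kind, for the linearized
model, appears in \cite[\S2.3]{A2}. Complex powers of line bundles are
standard in the theory of twisted differential operators \cite{BB}. The
splitting of complex Chern-Simons theory into holomorphic and antiholomorphic
halves is familiar in physics and is visible in Witten's formula
\eqref{eq:HW}. Closest to our use of it is the work of Gaiotto and Teschner
\cite{GT1,GT2}, who describe the states as twisted half-densities satisfying
the KZB equations at complex level. What we add is the use of this splitting
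to determine the curvature for every rigid family, together with the argument
on the level in Lemma~\ref{lem:order}. That lemma replaces the Poisson
commutativity of the symbols $G(V)$, which is a hypothesis of Hitchin's
flatness criterion (see \cite{H,BBMP}) and is proved by tensor calculus
in~\cite{AG}.

\subsection*{Outline}

Section~\ref{sec:families} expresses the assumptions in holomorphic
coordinates on $\T\times M$. Section~\ref{sec:levels} introduces complex
levels and proves the lemma that bounds the order. Section~\ref{sec:conn}
finds the two curvatures and deduces Theorem~\ref{thm:main}. These three
sections use only the Newlander-Nirenberg theorem and textbook K\"ahler
geometry. Section~\ref{sec:CS} records the consequence for Chern-Simons
theory.

\section{Rigid Families in Holomorphic Coordinates}\label{sec:families}

In this section we fix local coordinates and identify the holomorphic
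functions that will be the coefficients of the Hitchin connection.

As observed in \cite{AGL}, the distribution $T''\T\oplus T''M_\sigma$ defines
a complex structure on $\T\times M$. Indeed, let $Z$ be a section of $T''M$
and $W$ a vector field on $\T$. By (ii), $W''[J]$ vanishes on $T''M$, so
differentiating $JZ=-iZ$ shows that $[W'',Z]=W''[Z]$ lies in $T''M$. The
distribution is thus involutive. We choose local holomorphic coordinates
consisting of coordinates on $\T$ and functions $z^1,\dots,z^m$. A hat marks
differentials on $\T\times M$, while $d$, $\p$ and $\bar\p$ act along~$M$.

The pullback of $\omega$ has type $(1,1)$, so the pullback of $\cL$ is a
holomorphic line bundle with its Chern connection. Choose a local holomorphic
frame $\eps$ and set $\phi=-\log|\eps|^2$. Then
\begin{equation}\label{eq:frame}
  \nabla\eps=-\hat\p\phi\otimes\eps,\qquad \omega=i\,\ddbar\phi .
\end{equation}
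We write $\p_j=\p/\p z^j$ and $\p_{\bar r}=\p/\p\bar z^r$, and sum over
repeated indices. Subscripts on $\phi$, and on the function $\psi$ below, are
partial derivatives. A function killed by all $\p_{\bar r}$ is called
\emph{fiberwise holomorphic}.

Let $\tau$ and $\eta$ be any two of the coordinates on $\T$, possibly equal,
and let $V$ and $W$ be their coordinate vector fields. They act on
$\T\times M$ with the point of $M$ held fixed, whereas $\p_\tau$ holds $z$
fixed. Both have type $(1,0)$, so
\[
  V=\p_\tau+v^j\p_j,\qquad v^j=V[z^j].
\]
A function is holomorphic when it is killed by all $\p_{\bar r}$ and all
$\bar W$. We write $G^{jl}$ for the components of $G(V)$.

\begin{lemma}\label{lem:hol}
  The following functions are holomorphic on the coordinate patch in
  $\T\times M$:
  \[
    G^{jl},\qquad w^j=v^j-\tfrac12G^{jl}\phi_l,\qquad
    p=V[\phi]-\tfrac14G^{jl}\phi_j\phi_l .
  \]
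\end{lemma}

\begin{proof}
  Differentiate $dz^j\circ J=i\,dz^j$ along $V$ and evaluate on $\p_{\bar r}$.
  This gives $2i\,\p_{\bar r}v^j=V[J]^j_{\bar r}=iG^{jl}\phi_{l\bar r}$, that
  is,
  \begin{equation}\label{eq:KS}
    \p_{\bar r}v^j=\tfrac12G^{jl}\phi_{l\bar r}.
  \end{equation}
  Since $\omega$ is pulled back from $M$, its contractions with $V$ and
  $\bar W$ vanish. By \eqref{eq:frame}, this gives
  \[
    V[\phi_{\bar r}]=0,\qquad \bar W[\phi_j]=\bar W[\phi_\tau]=0 .
  \]
  Rigidity says that $\p_{\bar r}G^{jl}=0$. Hence $\p_{\bar r}w^j=0$ by
  \eqref{eq:KS}, and $\p_{\bar r}p=0$ because
  \[
    \p_{\bar r}V[\phi]=V[\phi_{\bar r}]+(\p_{\bar r}v^j)\phi_j
    =\tfrac12G^{jl}\phi_j\phi_{l\bar r}.
  \]
  Next, $\bar W[v^j]=V\bar W[z^j]=0$. By \eqref{eq:KS}, $G^{jl}$ is a constant
  multiple of the Poisson bracket $\{z^l,v^j\}$ on $(M,\omega)$. The bracket
  is independent of $\sigma$, so $\bar W[G^{jl}]=0$. Finally, $w^j$ and $p$
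  are polynomials in $G^{jl}$, $v^j$, $\phi_j$ and $\phi_\tau$, so they too
  are killed by $\bar W$.
\end{proof}

The Ricci potential enters through the real function $\psi$ and the operators
$D_j$ given by
\[
  \psi=\log\det(\phi_{j\bar r})+\lambda\phi+2F,\qquad D_j=\p_j+\psi_j .
\]

\begin{lemma}\label{lem:psi}
  There is a purely imaginary $(1,1)$-form $\Omega$ on $\T$ whose pullback is
  $\ddbar\psi$ on every patch. In particular, $\psi_j$ is holomorphic and
  $\psi_\tau$ is fiberwise holomorphic. Moreover,
  \begin{equation}\label{eq:VF}
    2V[F]=\psi_\tau+D_j(v^j)-\lambda V[\phi].
  \end{equation}
\end{lemma}

\begin{proof}
  Changing $z$ or $\eps$ changes $\psi$ by a pluriharmonic function, so
  $\ddbar\psi$ is a global, closed, purely imaginary form on $\T\times M$.
  Since $\rho=-i\p\bar\p\log\det(\phi_{j\bar r})$, assumption (iii) says that
  $\psi_{j\bar r}=0$. The contraction of $\ddbar\psi$ with $V$ therefore
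  restricts on $M_\sigma$ to $\bar\p\psi_\tau$, which is thus a global closed
  form of type $(0,1)$. We now argue as in \cite[Proposition 2.7]{AG}. By (i),
  this form equals $df$ for some function $f$, and $\bar f$ is holomorphic,
  hence constant. So $\psi_{\tau\bar r}=0$, and $\psi_{j\bar\tau}=0$ by
  conjugation. The closed form $\ddbar\psi$ then involves only differentials
  of coordinates on $\T$. As $M$ is connected by (i), it is a pullback.

  The volume form $\omega^m$ on $M$ is independent of $\sigma$, and it is a
  constant multiple of $\det(\phi_{j\bar r})\,dz^1\wedge\dots\wedge dz^m\wedge
  d\bar z^1\wedge\dots\wedge d\bar z^m$. Differentiating along $V$, with
  $V[z^j]=v^j$ and $V[\bar z^j]=0$, gives
  $V[\log\det(\phi_{j\bar r})]=-\p_jv^j$. Applying $V$ to the definition of
  $\psi$ now gives \eqref{eq:VF}.
\end{proof}

\section{Quantization at Complex Level}\label{sec:levels}

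The two connections and their curvatures are differential operators, so we may
study them over a small open set $U\subset M$. There the level need not be an
integer.

\subsection*{Complex Powers of the Line Bundle}

Trivialize $\cL$ over $U$ by a unitary frame, so that $\nabla=d-i\alpha$ with
$\alpha$ real. For $a\in\C$, let $\cL^a$ be the trivial line bundle over $U$
with connection $d-ia\alpha$, and pull it back to $\T\times U$. For $a\in\Z$
this is the usual tensor power. Multiplication and conjugation of functions
give identifications
\[
  \cL^a\otimes\cL^{c}=\cL^{a+c},\qquad \overline{\cL^a}=\cL^{-\bar a},
\]
which respect the connections. After shrinking the coordinate patch, a branch
of $\log\eps$ gives a frame $\eps^a$ of $\cL^a$. In this frame the connection
is $\hat d-a\,\hat\p\phi$, by \eqref{eq:frame}. We call a local section of
$\cL^a$ \emph{polarized} if it is holomorphic on each $M_\sigma$. These are
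the sections $u\eps^a$ with $u$ fiberwise holomorphic.

Let $b_a(V)$ denote the operator $b(V)$ acting on $\cL^a$. The coordinate
formula for the divergence gives
\begin{equation}\label{eq:E}
  E_{G(V)}\,s=\mu^{-1}\nabla_j\big(\mu\,G^{jl}\nabla_ls\big),\qquad
  \mu=e^{2F}\det(\phi_{j\bar r})=e^{\psi-\lambda\phi},
\end{equation}
where $\nabla_j=\nabla_{\p_j}$. No derivatives of type $(0,1)$ occur.
Consequently, if $s$ is any section of $\cL^a$ and $f$ is a section of $\cL^c$
with $\nabla_jf=0$ for all $j$, then
\begin{equation}\label{eq:key}
  b_{a+c}(V)(sf)=\big(b_a(V)s\big)f .
\end{equation}
The section $e^{a\phi}\eps^a$ is killed by all $\nabla_j$, so in the frame
$\eps^a$ we have in particular
\begin{equation}\label{eq:conj}
  b_a(V)=e^{a\phi}\circ b_0(V)\circ e^{-a\phi}.
\end{equation}

\subsection*{Operators Preserving Holomorphic Sections at Every Level}

The next lemma concerns a single $M_\sigma$. It accounts for the vanishing of
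all higher-order terms in the curvature.

\begin{lemma}\label{lem:order}
  On a coordinate patch of $M_\sigma$, let $\gamma$ be a smooth function. Let
  $X$ be a polynomial in $\p_1,\dots,\p_m$ with smooth coefficients, such that
  $X(1)=0$. Suppose that
  \[
    e^{a\phi}\circ X\circ e^{-a\phi}+4a\gamma
  \]
  preserves holomorphic functions for infinitely many $a\in\C$. Then $X$ is a
  holomorphic vector field and $\iota_X\omega=4i\,\bar\p\gamma$.
\end{lemma}

\begin{proof}
  Suppose that $X$ has order $n\ge2$. Its principal symbol $S$ is a non-zero
  homogeneous polynomial of degree $n$ on $\C^m$, with smooth coefficients.
  For $\xi\in\C^m$, apply the given operator to $e^{a\xi_jz^j}$ and divide by
  this function. The result is a polynomial in $a$, and it is a holomorphic
  function for infinitely many $a$. Its coefficients are therefore
  holomorphic. The coefficient of $a^n$ is $S(\zeta)$, where
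  $\zeta_j=\xi_j-\phi_j$. Applying $\p_{\bar r}$ gives
  \[
    (\p_{\bar r}S)(\zeta)=\phi_{j\bar r}\,\frac{\p S}{\p\zeta_j}(\zeta),
  \]
  where on the left only the coefficients of $S$ are differentiated. At any
  given point, $\zeta$ is arbitrary, and the two sides are homogeneous in
  $\zeta$ of degrees $n$ and $n-1$. So both vanish. As $(\phi_{j\bar r})$ is
  invertible, all $\p S/\p\zeta_j$ vanish and $S=0$, a contradiction.

  Thus $X=X^j\p_j$, and the operator is $X^j\p_j+a(4\gamma-X^j\phi_j)$.
  Applying it to $1$ and to $z^j$, for some $a\neq0$, shows that
  $4\gamma-X^j\phi_j$ and the $X^j$ are holomorphic. Hence
  $4\p_{\bar r}\gamma=X^j\phi_{j\bar r}$, which is the stated formula.
\end{proof}

\section{The Two Connections}\label{sec:conn}

For $a\in\C$ with $\kappa=4a+2\lambda\ne0$, the formula \eqref{eq:H} defines a
connection
\[
  \HC^a_V=V+\kappa^{-1}b_a(V)+V'[F]
\]
on sections of $\cL^a$. Its curvature $R^a$ is a two-form on $\T$ with values
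in differential operators on $U$. We begin by writing $\HC^a$ as a heat
operator.

\begin{proposition}\label{prop:heat}
  Let $V$ and $W$ be coordinate vector fields as in
  Section~\ref{sec:families}. In the frame $\eps^a$, on fiberwise holomorphic
  functions, we have $\HC^a_{\bar W}=\p_{\bar\eta}$ and
  \begin{equation}\label{eq:heat}
    \HC^a_V=\p_\tau+w^j\p_j+\frac1\kappa\Big(D_j\circ G^{jl}\p_l
    +2aD_j(w^j)-4a(a+\lambda)\,p+2a\,\psi_\tau\Big).
  \end{equation}
  In particular, $\HC^a$ preserves polarized sections.
\end{proposition}

\begin{proof}
  The first formula holds because $b(\bar W)=0$ and $\hat\p\phi(\bar W)=0$.
  For the second, the definition of $\HC^a$ reads
  \[
    \kappa\HC^a_V=\kappa\big(\p_\tau+v^j\p_j-aV[\phi]\big)+E_{G(V)}+4aV[F]
  \]
  in the frame $\eps^a$. Put $y^j=\frac12G^{jl}\phi_l$ and
  $q=\frac14G^{jl}\phi_j\phi_l$. By \eqref{eq:E} and \eqref{eq:VF},
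  \begin{align*}
    E_{G(V)}&=\big(D_j-(a+\lambda)\phi_j\big)\circ G^{jl}(\p_l-a\phi_l)\\
    &=D_j\circ G^{jl}\p_l-\kappa\,y^j\p_j-2aD_j(y^j)+4a(a+\lambda)\,q,\\
    4aV[F]-a\kappa V[\phi]&=2a\,\psi_\tau+2aD_j(v^j)-4a(a+\lambda)V[\phi].
  \end{align*}
  Since $v^j-y^j=w^j$ and $V[\phi]-q=p$, adding up gives \eqref{eq:heat}. Its
  coefficients are fiberwise holomorphic by Lemmas \ref{lem:hol}
  and~\ref{lem:psi}.
\end{proof}

\subsection*{Curvature of the Hitchin Connection}

Define two forms of type $(2,0)$ on $\T$ by
\[
  \gamma(V,W)=b_0(V)\big(W'[F]\big)-b_0(W)\big(V'[F]\big),\qquad
  X(V,W)=\big[b_0(V),b_0(W)\big]+2\lambda\gamma(V,W).
\]
The values of $\gamma$ are functions, and those of $X$ are differential
operators on functions. Both are defined on all of $M$ and are independent of
the level.

\begin{theorem}\label{thm:H}
  The values of $X$ are holomorphic vector fields on $M_\sigma$, and
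  $\iota_X\omega=4i\,\bar\p\gamma$. On polarized sections of $\cL^a$,
  \begin{equation}\label{eq:R}
    R^a=\frac1{\kappa^2}\big(\nabla_X+4a\gamma\big)-\frac{2a}{\kappa}\,\Omega .
  \end{equation}
\end{theorem}

\begin{proof}
  It suffices to evaluate on coordinate vector fields and their conjugates.
  Clearly $R^a(\bar V,\bar W)=0$. Every coefficient in \eqref{eq:heat} except
  $\psi_\tau$ is holomorphic on $\T\times M$, and so commutes with
  $\p_{\bar\eta}$. On polarized sections we get
  \[
    R^a(V,\bar W)=-\frac{2a}\kappa\,\psi_{\tau\bar\eta}
    =-\frac{2a}\kappa\,\Omega(V,\bar W).
  \]

  It remains to treat $R^a(V,W)$. The operators $V+V[F]$ and $W+W[F]$ commute.
  The divergence in $\Delta_B$ is independent of $\sigma$, so for a family $B$
  of symmetric bivector fields and a function $f$ we have
  \[
    V[E_B]=E_{V[B]}+2\nabla_{B\cdot dV[F]},\qquad
    [E_B,f]=2\nabla_{B\cdot df}+E_B(f).
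  \]
  Here $E_B(f)$ is the function obtained by applying $E_B$ at level zero.
  Taking $B=G(W)$ and $f=V[F]$, the terms of first order cancel and leave
  \[
    \big[V+V[F],\,b_a(W)\big]
    =E_{V[G(W)]}-2\lambda VW[F]-E_{G(W)}\big(V[F]\big).
  \]
  The first two terms on the right are symmetric in $V$ and $W$, because
  $V[G(W)]\cdot\omega=VW[J]$. The third antisymmetrizes to $\gamma(V,W)$.
  Hence, by \eqref{eq:conj}, in the frame $\eps^a$,
  \begin{equation}\label{eq:R20}
    \kappa^2R^a(V,W)=\big[b_a(V),b_a(W)\big]+\kappa\gamma
    =e^{a\phi}\circ X\circ e^{-a\phi}+4a\gamma ,
  \end{equation}
  where $X$ and $\gamma$ are evaluated on $(V,W)$.

  By Proposition~\ref{prop:heat}, this operator preserves fiberwise
  holomorphic functions for every $a\ne-\lambda/2$. It acts on each fiber
  separately, and a holomorphic function on one fiber of the patch extends to
  nearby fibers by the same expression in $z$. So it preserves holomorphic
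  functions on each fiber. By \eqref{eq:E}, $X$ is a polynomial in the $\p_j$,
  and $X(1)=0$ because $b_0(V)1=-2\lambda V[F]$. Lemma~\ref{lem:order} now
  gives the claims about $X$, and \eqref{eq:R20} becomes $\nabla_X+4a\gamma$.
\end{proof}

\subsection*{Factorization of the Hitchin-Witten Connection}

Let $t\neq0$ have real part $k\in\Z$, and consider the two levels
\[
  a_\pm=\frac{\pm t-\lambda}{2}.
\]
They satisfy $4a_\pm+2\lambda=\pm2t$ and $a_+-\bar a_-=k$. Thus
$\cL^{a_+}\otimes\overline{\cL^{a_-}}=\cL^k$ over~$U$.

\begin{proposition}\label{prop:factor}
  For polarized sections $s_\pm$ of $\cL^{a_\pm}$ and a real vector field $V$
  on $\T$,
  \[
    \HW_V(s_+\bar s_-)=\big(\HC^{a_+}_Vs_+\big)\,\bar s_-
    +s_+\,\overline{\HC^{a_-}_Vs_-}\,.
  \]
\end{proposition}

\begin{proof}
  The sections $\bar s_\pm$ are killed by all $\nabla_j$. By \eqref{eq:key}
  and its conjugate,
  \[
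    b(V)(s_+\bar s_-)=\big(b_{a_+}(V)s_+\big)\bar s_-,\qquad
    \bar b(V)(s_+\bar s_-)=s_+\,\overline{b_{a_-}(V)s_-}\,.
  \]
  Insert these in \eqref{eq:HW}, and use $V[F]=V'[F]+\overline{V'[F]}$ and the
  Leibniz rule for~$V$.
\end{proof}

\begin{theorem}\label{thm:HW}
  On all smooth sections of $\cL^k$, the curvature of $\HW$ is
  \begin{equation}\label{eq:Rt}
    \tilde R=\frac{1}{4t^2}\big(\nabla_X+2(t-\lambda)\gamma\big)
    +\frac1{4\bar t^{\,2}}\big(\nabla_{\bar X}-2(\bar t+\lambda)\bar\gamma\big)
    +\frac{k\lambda}{|t|^2}\,\Omega .
  \end{equation}
\end{theorem}

\begin{proof}
  The connections $\HC^{a_\pm}$ preserve polarized sections, so we may apply
  Proposition~\ref{prop:factor} twice. The cross terms cancel in the
  commutator, and for real vector fields we get
  \[
    \tilde R\,(s_+\bar s_-)=(R^{a_+}s_+)\,\bar s_-+s_+\,\overline{R^{a_-}s_-}\,.
  \]
  Substitute \eqref{eq:R}, noting that $\nabla_X\bar s_-=0$,
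  $\nabla_{\bar X}s_+=0$ and $\bar\Omega=-\Omega$. The coefficient of $\Omega$
  is
  \[
    -\frac{t-\lambda}{2t}+\frac{\bar t+\lambda}{2\bar t}=\frac{k\lambda}{|t|^2},
  \]
  and \eqref{eq:Rt} holds on every product $s_+\bar s_-$. These products
  include the frame $\eps^{a_+}\overline{\eps^{a_-}}$ multiplied by any
  monomial in $z$ and $\bar z$, so they span the jets of each finite order at
  each point of $M_\sigma$. Both sides of \eqref{eq:Rt} are differential
  operators on $M_\sigma$, and therefore they are equal.
\end{proof}

\subsection*{Projective Flatness}

\begin{theorem}\label{thm:crit}
  The connections $\HC$ and $\HW$ are both projectively flat if and only if
  $X=0$.
\end{theorem}

\begin{proof}
  If $X=0$, then $\bar\p\gamma=0$ by Theorem~\ref{thm:H}, so the values of
  $\gamma$ are constant on $M$ by (i). The curvature \eqref{eq:R} at $a=k$ and
  the curvature \eqref{eq:Rt} are then scalar two-forms on $\T$. Conversely,
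  if $\tilde R$ is scalar, its first-order symbol vanishes, and hence so
  does~$X$.
\end{proof}

The values of $X$ are global holomorphic vector fields, by
Theorem~\ref{thm:H}. Under the hypothesis of Theorem~\ref{thm:main} they
vanish, and that theorem is proved.

For comparison, in the notation of \cite{AG} one has $\gamma=\p_{\T}c$,
$X=4iX'_{\p_{\T}c}$ and $\Omega=i\theta+2\p_{\T}\bar\p_{\T}F$. With this
dictionary, Theorems \ref{thm:H}, \ref{thm:HW} and \ref{thm:crit} give
Theorems 4.8, 4.10 and 4.11 of that paper.

\section{Application to Chern-Simons Theory}\label{sec:CS}

Let $M$ be the moduli space of irreducible flat $\mathrm{SU}(n)$-connections
on a surface of genus $g\ge2$ with one puncture, with holonomy
$e^{2\pi id/n}I$ around the puncture. We exclude the case $g=n=2$ with $d$
even. Teichm\"uller space parametrizes a family of K\"ahler structures on $M$.
This family satisfies (i)--(iii) and has no holomorphic vector fields. These
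facts are collected in \cite[Section 5]{AG}, from \cite{H,NR,DN,ZT} among
other sources, and we have nothing to add to their verification.
Theorem~\ref{thm:main} therefore gives the projective flatness of Hitchin's
connection for $\mathrm{SU}(n)$ and of Witten's connection for
$\mathrm{SL}(n,\C)$.

\end{document}
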